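\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\lD}{\lambda_D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imag}{\operatorname{Im}}

\title[Simultaneous Dirac and Laplace gaps]{Simultaneous spectral gaps for the Dirac and Laplace operators on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the closed hyperbolic spin surfaces of large genus whose first Laplace eigenvalue is at least $\frac14-\eps$. We prove that the largest spectral gap of the Dirac operator among them has order exactly $\eps$. It is at most $2\eps/(1-4\eps)+o(1)$, and it is at least $c\eps$ in every large genus. The examples cover a surface of genus two pinched along two geodesics on which the spin structure is non-trivial. We also construct, in every dimension, arithmetic towers with a uniform gap for both operators. Finally, we show that the Dirac gaps of arithmetic surfaces are dense in an interval $[0,c]$, and that a non-zero gap can decay faster than exponentially along covers. These results answer three questions of Adve and Giri.
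\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context and Motivation}
A closed hyperbolic spin surface $X$ has two spectral gaps. One is the first non-zero eigenvalue $\lambda_1(X)$ of the Laplacian. The other is the smallest absolute value $\lD(X)$ of an eigenvalue of the Dirac operator $D$.

At fixed genus, the two react differently to degeneration. B\"ar \cite{Bar} showed that the Dirac spectrum of a surface with cusps is discrete when the spin structure is non-trivial along each cusp. When geodesics with non-trivial spin structure are pinched, the Dirac spectrum converges (Pf\"affle \cite{Pf}), and the resolvents and spectral projectors stay regular up to the limit (Anghel \cite{An}). The corresponding Selberg zeta function is studied in \cite{AMS}. Such a pinching need not close the Dirac gap, whereas it closes the Laplace gap as soon as it disconnects the surface.

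In large genus, the Laplace gap is well understood. One has $\limsup\lambda_1\leq\frac14$ by Huber \cite{Hu}, and Hide and Magee \cite{HM} proved that $\frac14$ is attained in the limit. The Dirac gap of a typical surface tends to zero, by Monk and Stan \cite{MS}. Adve and Giri \cite{AG}, on a suggestion of Sarnak, constructed a tower of arithmetic surfaces along which $\lD$ is bounded below. Their covers are cyclic, so $\lambda_1$ tends to zero along them. They asked three questions.
\begin{enumerate}
\item Is there a sequence of spin surfaces of growing genus with a uniform gap for both functions and spinors?
\item Can $\lD$ be non-zero but exponentially small in the volume along a sequence of covers?
\item Does the closure of the set of Dirac gaps of arithmetic surfaces contain an interval $[0,c]$?
\end{enumerate}
The first question comes from the theory of high-dimensional expanders, and has an analogue for coexact $1$-forms on $3$-manifolds \cite{AAGLZ}. Numerical upper bounds on $\lD$ in terms of $\lambda_1$ were obtained in \cite{GPSX} by the conformal bootstrap. Our aim is the quantitative form of the first question:
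\begin{quote}
How large can the Dirac gap of a nearly optimal expander be?
\end{quote}

\subsection*{Key analytic point}
Zero belongs to the Dirac spectrum of the hyperbolic plane, so a surface with a Dirac gap contains no large embedded disc. A surface with $\lambda_1$ near $\frac14$, on the other hand, should resemble the plane at most of its points. We reconcile these requirements with \emph{mirrors}, i.e.\ geodesics fixed by a reflection. For a suitable spin structure a mirror acts on spinors like a mass. We show that mirrors of small density $p$ open a Dirac gap of order at least $p$, and lower the Laplace gap by at most a multiple of $p$.

\subsection*{Idea of the solution}
The model is the double of an infinite convex polygon in $\HH$ whose sides are far apart. Its Dirac gap is estimated with Carleson's embedding theorem, and its Laplace gap by counting billiard paths. This double covers a closed surface of genus two with a free deck group, so strong convergence of random permutations transfers both gaps to finite covers. The closed surface is chosen close to the boundary of the moduli space. Its pinched geodesics unwrap to sparse mirrors, and its own spectrum is controlled because the pinching is of the non-trivial, non-separating kind.

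For the converse, a Dirac gap forces the Green spinor to decay exponentially. A fractional power of its length is then a test function for the Laplacian.

Several ingredients are borrowed. The spin structure is the classical invertible double \cite[Chapter 9]{BW}. The passage to finite covers is the method of Hide and Magee \cite{HM}, based on the theorem of Bordenave and Collins \cite{BC}. The weighted estimates follow Agmon \cite{Ag}, and the decomposition in Section \ref{sec:lap} imitates Haagerup's inequality \cite{Ha}. The interpolation in Section \ref{sec:bass} adapts an idea of Magee \cite{Ma}.

\subsection*{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following hold.
\begin{itemize}
\item[$i)$] Every sequence $(X_k)$ of closed hyperbolic spin surfaces with genus tending to infinity satisfies
\[ \limsup_{k\to\infty}\ \lambda_1(X_k)\bigl(1+2\lD(X_k)\bigr)\leq\tfrac14 . \]
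\item[$ii)$] For every $\eps\in(0,\frac14)$ and every $g\geq g_0(\eps)$, there is a closed hyperbolic spin surface $X$ of genus $g$ with
\[ \lambda_1(X)\geq\tfrac14-\eps,\qquad \lD(X)\geq c\,\eps . \]
\end{itemize}
\end{theorem}

Thus, if $\mathcal G_g(\eps)$ is the supremum of $\lD$ over the spin surfaces of genus $g$ with $\lambda_1\geq\frac14-\eps$, then
\[ c\,\eps\ \leq\ \liminf_{g\to\infty}\mathcal G_g(\eps)\ \leq\ \limsup_{g\to\infty}\mathcal G_g(\eps)\ \leq\ \frac{2\eps}{1-4\eps}. \]
We do not determine the best constant. If near-optimality is dropped, the first question has a positive answer among arithmetic manifolds of any dimension.

\begin{theorem}\label{thm:dim}
For every $n\geq2$ there is an infinite tower $\cdots\to X_2\to X_1\to X_0$ of closed arithmetic hyperbolic spin $n$-manifolds, with spin structures pulled back from $X_0$, such that $\inf_k\lambda_1(X_k)>0$ and $\inf_k\lD(X_k)>0$.
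\end{theorem}

The next two results answer the third and the second question.

\begin{theorem}\label{thm:bass}
There is $c>0$ such that every $t\in[0,c]$ is the limit of $\lD(X_k)$ for a sequence of closed arithmetic spin surfaces $X_k$ with genus tending to infinity. All these surfaces can be taken in one commensurability class.
\end{theorem}

\begin{theorem}\label{thm:small}
There are a closed hyperbolic spin surface, a constant $c>0$, and connected covers $Z_k$ of degrees $d_k\to\infty$ such that, for the pulled-back spin structures,
$0<\lD(Z_k)\leq e^{-c\,d_k^2}$.
\end{theorem}

\section{The double of a spin manifold}\label{sec:double}

We take $\Delta\leq0$. For a complete spin manifold $X$, let $\lambda_0(X)$ be the bottom of the $L^2$ spectrum of $-\Delta$. Let $\lD(X)$ be the infimum of $\|D\psi\|/\|\psi\|$ over compactly supported spinors. The letters $c,C$ denote positive constants, absolute unless stated otherwise. As in \cite{An}, a spin structure is \emph{non-trivial} along a simple closed curve if it induces the bounding structure on it.

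In the upper half-plane, a positive spinor is written $\psi=u\sqrt{dz}$, and
\begin{equation}\label{eq:local}
|\psi|^2=y|u|^2,\qquad |D\psi|^2=4y^3|\partial_{\bar z}u|^2 .
\end{equation}
Negative spinors are the complex conjugates of positive ones.

Let $Y$ be a hyperbolic spin manifold with non-empty totally geodesic boundary and outward unit normal $\nu$. Its double $2Y$ is the boundary of $Y\times[0,1]$ and inherits a spin structure, which we always use. For a surface, the double of a simple arc with ends on $\partial Y$ bounds a disc in $Y\times[0,1]$. So the spin structure is non-trivial along every such doubled arc.

A spinor on $2Y$ is a pair $(\psi_+,\psi_-)$ of spinors on $Y$ with $\psi_-=\nu\cdot\psi_+$ on $\partial Y$, and $D(\psi_+,\psi_-)=(D\psi_+,-D\psi_-)$; see \cite[Chapter 9]{BW}. The bundle map $\mathcal R(\psi_+,\psi_-)=(\psi_-,-\psi_+)$ covers the reflection, anticommutes with $D$, and equals $\nu\cdot{}$ on $\partial Y$. For compactly supported $\psi$, Green's formula gives
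\begin{equation}\label{eq:green}
\|\psi\|^2_{L^2(\partial Y)}=\int_Y\langle D\psi,\mathcal R\psi\rangle-\langle\psi,D\mathcal R\psi\rangle\ \leq\ \|D\psi\|\,\|\psi\| ,
\end{equation}
where the last two norms are taken over $2Y$.

The \emph{inradius} of $Y$ is $R=\sup_Yd(\cdot,\partial Y)$. It does not change under coverings.

\begin{proposition}\label{prop:soft}
If $Y$ is compact, of dimension $n$ and inradius $R$, then $\lD(2Y)\geq c(n,R)>0$.
\end{proposition}

\begin{proof}
Let $B_1\subset B$ be concentric balls in $\HH^n$ of radii $1$ and $R+2$. Let $H$ be a hyperplane within distance $R$ of the centre. For each $\delta>0$ there is $C_\delta=C(n,R,\delta)$ such that every solution of $D\psi=\lambda\psi$ on $B$ with $|\lambda|\leq1$ satisfies
\[ \int_{B_1}|\psi|^2\leq\delta\int_B|\psi|^2+C_\delta\int_{B\cap H}|\psi|^2 . \]
Otherwise, elliptic regularity would produce a non-zero solution vanishing on a hyperplane. This is impossible, since solutions are real analytic and the equation determines all their normal derivatives.

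Apply this to the lift of an eigenspinor of $2Y$ with $|\lambda|\leq1$, taking for $H$ a lift of $\partial Y$. Integrate over the centre in $2Y$ and choose $\delta$ small. We get $\|\psi\|^2\leq C(n,R)\|\psi\|^2_{L^2(\partial Y)}$. By \eqref{eq:green}, $|\lambda|\geq 1/C(n,R)$.
\end{proof}

\begin{definition}
A \emph{polygon} $\Omega\subset\HH$ is the complement of a non-empty, locally finite family of open half-planes with pairwise disjoint closures. Its \emph{sides} are the complete geodesics $L_j$ bounding them.
\end{definition}

The universal cover of a compact hyperbolic surface with geodesic boundary is a polygon. A half-plane meeting a unit ball subtends a visual angle at least $c$ from its centre. Hence at most $C$ sides of a polygon meet any unit ball.

\section{A Dirac gap lowers the Laplace spectrum}

\begin{proposition}\label{prop:obstruction}
Every complete connected hyperbolic spin surface $X$ satisfies
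\[ \lambda_0(X)\bigl(1+2\lD(X)\bigr)\leq\tfrac14. \]
\end{proposition}

\begin{proof}
Write $\lambda_0=\lambda_0(X)$ and $\eta=\lD(X)$. The case $\eta=0$ is the classical bound $\lambda_0\leq\frac14$. Suppose that $\eta>0$ and that the inequality fails. Fix $q_1$ with
\[ (1+2\eta)^{-1}<q_1<\min(1,4\lambda_0). \]

Let $B$ be a small closed disc, and let $d$ be the distance to its centre. Take a non-zero negative harmonic spinor $h$ near $B$, multiply it by a non-negative bump function supported inside $B$, and call the result $\varphi$. Since $\eta>0$, we may set $\psi=D^{-1}\varphi\in L^2$. This positive spinor is holomorphic on $X\setminus B$. It does not vanish identically there, because otherwise $\langle\varphi,h\rangle=\langle\psi,Dh\rangle=0$. So $f=|\psi|$ has isolated zeros on $X\setminus B$, and away from them \eqref{eq:local} gives
\begin{equation}\label{eq:log}
\Delta\log f=-\tfrac12 .
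\end{equation}

\emph{Step 1: decay.} For $0<\beta<\eta$ and $\chi=e^{\beta\min(d,T)}$, we have $\eta\|\chi\psi\|\leq\|D(\chi\psi)\|\leq\|\chi\varphi\|+\beta\|\chi\psi\|$. Letting $T\to\infty$ shows that $e^{\beta d}f\in L^2$.

\emph{Step 2: trading decay for integrability.} For $0<\theta<1$, H\"older's inequality gives
\[ \int f^{2q\theta}\leq\Bigl(\int f^{2q}e^{2\beta d}\Bigr)^{\theta}\Bigl(\int e^{-2\beta\theta d/(1-\theta)}\Bigr)^{1-\theta}. \]
Balls of radius $r$ have area at most $\pi e^r$, so the last integral is finite if $\theta>(1+2\beta)^{-1}$. Thus
\begin{equation}\label{eq:holder}
e^{\beta d}f^q\in L^2\quad\Longrightarrow\quad f^{q'}\in L^2\quad\text{whenever }\ \frac q{1+2\beta}<q'\leq q .
\end{equation}
By Step 1, $f^{q_1}\in L^2$.

\emph{Step 3: trading integrability for decay.} Let $0<q\leq q_1$ and $F=f^q$. Let $\chi$ be Lipschitz with compact support in $X\setminus B$. Multiply \eqref{eq:log} by $\chi^2F^2$ and integrate by parts. The zeros of $f$ contribute nothing, since near them $F$ is comparable to a positive power of the distance. We obtain
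\[ \int\chi\nabla F\cdot\nabla(\chi F)=\frac q4\|\chi F\|^2 . \]
Now use $\chi\nabla F=\nabla(\chi F)-F\nabla\chi$ and $\|\nabla(\chi F)\|^2\geq\lambda_0\|\chi F\|^2$. This gives
\[ 2\beta_0\|\chi F\|\leq\|F\nabla\chi\|,\qquad\text{where }\ 2\beta_0:=\sqrt{\lambda_0}\Bigl(1-\frac{q_1}{4\lambda_0}\Bigr)>0 . \]
If $F\in L^2$, this extends to bounded Lipschitz functions $\chi$ vanishing near $B$. Fix a cut-off $\chi_0$ that vanishes near $B$ and equals $1$ outside a compact set. Take $\chi=\chi_0e^{\beta_0\min(d,T)}$ and let $T\to\infty$. We find
\begin{equation}\label{eq:agmon}
f^q\in L^2\quad\Longrightarrow\quad\|\chi_0e^{\beta_0d}f^q\|\leq M,
\end{equation}
with $M$ independent of $q\in(0,q_1]$.

Alternating \eqref{eq:agmon} and \eqref{eq:holder}, we get $\|\chi_0f^{q_k}\|\leq M$ for all $q_k=q_1(1+\beta_0)^{1-k}$. Since $f^{q_k}\to1$ almost everywhere on $X\setminus B$, Fatou's lemma shows that $X$ has finite area. This contradicts $\lambda_0>0$.
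\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $i)$]
Pass to a subsequence along which both gaps converge in $[0,\infty]$. Choose base points at which the injectivity radius is at least a universal constant. A further subsequence converges smoothly on compact sets to a complete pointed hyperbolic surface $X$. A compact subsurface has finitely many spin structures, so by a diagonal argument the spin structures converge too.

Transplanting compactly supported spinors gives $\lD(X)\geq\lim\lD(X_k)$. On $X_k$ we have
\[ \int|\nabla\phi|^2\geq\lambda_1(X_k)\Bigl(\int\phi^2-\frac{(\int\phi)^2}{\operatorname{Area}X_k}\Bigr). \]
The areas tend to infinity, so transplanting compactly supported functions gives $\lambda_0(X)\geq\lim\lambda_1(X_k)$. Proposition \ref{prop:obstruction} concludes the proof.
\end{proof}

\section{The Dirac operator on the double of a polygon}

For a positive measure $m$ on the upper half-plane, put
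\[ \|m\|_*=\sup_{z\in\HH}\int\frac{\Imag z}{|\zeta-\bar z|^2}\,dm(\zeta). \]
Carleson's embedding theorem \cite[Chapters I, II, VI]{Ga} states that the Poisson integral and the Cauchy integral both map $L^2(\RR)$ to $L^2(m)$, with norm at most $C\|m\|_*^{1/2}$.

\begin{proposition}\label{prop:dirac}
If the polygon $\Omega$ has inradius $R<\infty$, then $\lD(2\Omega)\geq c\,e^{-R}$.
\end{proposition}

\begin{proof}
Let $dA$ be the hyperbolic area on $\Omega$ and $dl$ the hyperbolic length on $\partial\Omega$. Set $d\mu=y\,dA$ and $d\mu_\partial=y\,dl=|dz|$. By \eqref{eq:local}, a positive spinor $u\sqrt{dz}$ has norm $\|u\|_{L^2(\mu)}$ and boundary norm $\|u\|_{L^2(\mu_\partial)}$, and its image under $D$ has norm $2\|y\,\partial_{\bar z}u\|_{L^2(\mu)}$.

\emph{Step 1: $\|\mu\|_*\leq Ce^R$ and $\|\mu_\partial\|_*\leq C$.} Let $G=-\frac1{2\pi}\log\tanh\frac d2$ be the Green function of $\HH$, where $d=d(z,\zeta)$. We have
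\[ \frac{4\Imag z\,\Imag\zeta}{|\zeta-\bar z|^2}=1-\tanh^2\frac d2\leq4\pi G(z,\zeta). \]
So it suffices to bound the Green potentials of $dA$ and $dl$.

Let $r_j$ be the signed distance to $L_j$, positive on the side of $\Omega$, and let $r=\min_jr_j\leq R$. Define non-decreasing functions $\phi_1,\phi_2$ on $\RR$, vanishing at $-\infty$, by
\[ \phi_1'(s)=\frac{\bigl(\sinh(R+1)-\sinh s_+\bigr)_+}{\cosh s},\qquad \phi_2'(s)=\frac{\mathbf 1_{s<0}}{\cosh s}. \]
The Laplacian of $\phi(r_j)$ is $(\phi'\cosh)'/\cosh$ evaluated at $r_j$, and a minimum of supersolutions is a supersolution. Hence $-\Delta\phi_1(r)\geq dA$ and $-\Delta\phi_2(r)\geq dl$ as measures on $\HH$. The Green potential is the smallest non-negative supersolution. The two potentials are therefore at most $\pi\sinh(R+1)$ and $\pi/2$.

\emph{Step 2: the Cauchy kernel.} We claim that the operator with kernel $(\zeta-z)^{-1}$ has norm at most $Ce^{R}$ from $L^2(\mu)$ to itself, and at most $Ce^{R/2}$ from $L^2(\mu_\partial)$ to $L^2(\mu)$. Since $|\zeta-z|=|\bar\zeta-z|\tanh\frac d2$, we have
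\[ \Bigl|\frac1{\zeta-z}-\frac1{\bar\zeta-z}\Bigr|=\frac{2\Imag\zeta}{|\zeta-z|\,|\bar\zeta-z|}\leq C\,\frac{\Imag z+\Imag\zeta}{|\bar\zeta-z|^2}+C\,\frac{\mathbf 1_{d\leq1}}{|\zeta-z|}. \]
Up to constant factors, the kernel $(\bar\zeta-z)^{-1}$ and the first kernel on the right are
\[ \int_\RR\frac{dt}{(t-z)(t-\bar\zeta)}\qquad\text{and}\qquad\int_\RR P_z(t)P_\zeta(t)\,dt, \]
where $P$ is the Poisson kernel. Both operators factor through $L^2(\RR)$, so Carleson's theorem and Step 1 give the claimed bounds for them.

With respect to the measures $dA$ and $dl$, the last kernel becomes comparable to $d^{-1}\mathbf 1_{d\leq1}$. Write $d^{-1}=d^{-1/4}d^{-3/4}$ and apply the Cauchy--Schwarz inequality. The integrals of $d^{-1/2}$ against $dl$ or $dA$, and of $d^{-3/2}$ against $dA$, are bounded on $\{d\leq1\}$. So this part has norm at most $C$, and the claim follows.

\emph{Step 3: conclusion.} For $u$ smooth with compact support in $\Omega$, not necessarily vanishing on $\partial\Omega$, the Cauchy--Pompeiu formula reads
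\[ u(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{u(\zeta)\,d\zeta}{\zeta-z}-\frac1\pi\int_\Omega\frac{(y\,\partial_{\bar z}u)(\zeta)}{\zeta-z}\,d\mu(\zeta). \]
Apply Step 2 to both chiral components of $\psi_+$ and of $\psi_-$, and then use \eqref{eq:green}. For a compactly supported spinor $\psi$ on $2\Omega$ we obtain
\[ \|\psi\|\leq Ce^{R/2}\|\psi\|_{L^2(\partial\Omega)}+Ce^R\|D\psi\|\leq C\bigl(e^R\|D\psi\|\,\|\psi\|\bigr)^{1/2}+Ce^R\|D\psi\|. \]
Hence $\|\psi\|\leq Ce^R\|D\psi\|$.
\end{proof}

\section{The Laplacian on the double of a polygon}\label{sec:lap}

\begin{proposition}\label{prop:lap}
If distinct sides of the polygon $\Omega$ are at distance at least $2w$, then $\lambda_0(2\Omega)\geq\frac14-Ce^{-w}$.
\end{proposition}

\begin{proof}
We may assume that $w$ is large. Let $s=\frac12+\tau$ with $0<\tau\leq\frac12$. Let $T$ be the operator on $L^2(\partial\Omega,dl)$ whose kernel is $e^{-sd(z,\zeta)}$ if $z$ and $\zeta$ lie on distinct sides, and zero otherwise.

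\emph{Step 1: the norm of $T$.} For integers $j,k\geq0$, let $T_{jk}$ have as kernel the indicator function of the pairs $(z,\zeta)$ on distinct sides with
\[ e^j\leq\frac{|z-\bar\zeta|}{\Imag z}<e^{j+1},\qquad e^k\leq\frac{|z-\bar\zeta|}{\Imag\zeta}<e^{k+1}. \]
The product of these two ratios is $4\cosh^2\frac d2$. So such pairs satisfy $d=j+k+O(1)$, and $T_{jk}=0$ unless $j+k\geq2w-2$.

Fix $z$ and put $h=e^{j-k}\Imag z$. The admissible points $\zeta$ lie in a rectangle of Euclidean width $Ce^kh$ inside the strip $h/e<\Imag\zeta<eh$. Cut this rectangle into at most $C(1+e^{k-w})$ boxes of width $c\,e^wh$. For $c$ small, each box has hyperbolic diameter less than $2w$, so it meets at most one side. A geodesic has length at most $C$ inside the strip. Hence the row integrals of $T_{jk}$ are at most $C(1+e^{k-w})$. By symmetry, the column integrals are at most $C(1+e^{j-w})$. Schur's test gives
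\[ \|T\|\leq C\sum_{j+k\geq2w-2}e^{-s(j+k)}\bigl(1+e^{\frac{j-w}2}\bigr)\bigl(1+e^{\frac{k-w}2}\bigr)\leq C\Bigl(we^{-w}+\frac{e^{-w/2}}\tau+\frac{e^{-w}}{\tau^2}\Bigr). \]
Take $\tau=Ke^{-w/2}$ with $K$ a large absolute constant. Then $\|T\|\leq\frac13$ for $w$ large.

\emph{Step 2: the Poincar\'e series.} The reflections in the sides generate a discrete group $W$, which is their free product and has $\Omega$ as a fundamental domain. The orientation-preserving subgroup of $W$ uniformizes $2\Omega$.

Fix an interior point $o\in\Omega$. Let $g\in W$ be the reduced word in the reflections of $L_{j_1},\dots,L_{j_k}$. The segment from $o$ to $go$ folds to a broken geodesic $o,z_1,\dots,z_k,o$ of length $d(o,go)$, with $z_i\in L_{j_i}$. Moving each $z_i$ by at most $\frac12$ along its side changes this length by at most $k$. Therefore
\[ e^{-sd(o,go)}\leq e^{k}\int_{L_{j_1}\times\cdots\times L_{j_k}}e^{-s[d(o,z_1)+d(z_1,z_2)+\cdots+d(z_k,o)]}\,dl(z_1)\cdots dl(z_k). \]
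The function $v=e^{-sd(o,\cdot)}$ belongs to $L^2(\partial\Omega)$, because $2s>1$. Summing over all reduced words gives
\[ \sum_{g\neq1}e^{-sd(o,go)}\leq\sum_{k\geq1}e^k\langle T^{k-1}v,v\rangle<\infty . \]
By the Elstrodt--Patterson--Sullivan theorem \cite{Su2}, convergence of the Poincar\'e series at $s\geq\frac12$ implies $\lambda_0\geq s(1-s)$. Here $s(1-s)=\frac14-K^2e^{-w}$.
\end{proof}

\section{Passing to finite covers}

Let $F$ be a free group of finite rank at least two. Let $F\to S_N$ be a uniformly random homomorphism. Let $\pi_N$ be the resulting representation, either on the vectors of sum zero in $\CC^N$ or on $\Lambda^2\CC^N$. Bordenave and Collins \cite{BC} proved the following. For every finitely supported family of matrices $(a_\gamma)_{\gamma\in F}$ and every $\delta>0$, with probability tending to one as $N\to\infty$,
\begin{equation}\label{eq:BC}
\Bigl\|\sum a_\gamma\otimes\pi_N(\gamma)\Bigr\|\leq\Bigl\|\sum a_\gamma\otimes\operatorname{reg}(\gamma)\Bigr\|+\delta,
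\end{equation}
where $\operatorname{reg}$ is the regular representation. The case of $\Lambda^2\CC^N$ is contained in their theorem on tensor squares.

\begin{lemma}\label{lem:transfer}
Let $\widehat X\to X$ be a regular cover of a closed hyperbolic spin surface, with deck group $F$. Let $H$ be $-\Delta$ or $D^2$, and let $\delta>0$. With probability tending to one, the spectrum of $H$ on $X$ twisted by $\pi_N$ lies above $\inf\operatorname{Spec}(H\text{ on }\widehat X)-\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subset\HH$ be a compact fundamental domain of $X$. For any unitary representation $\pi$ of $F$, the twisted operator $e^{-H}$ is unitarily equivalent to $\sum_{g\in\pi_1(X)}a_g\otimes\pi(g)$. Here $a_g$ is the Hilbert--Schmidt operator on $\mathcal F$ given by the heat kernel of $\HH$ at $(z,g\zeta)$.

The heat kernel has Gaussian decay. For $D^2=\nabla^*\nabla-\frac14$ this follows from Kato's inequality. Hence $\sum\|a_g\|<\infty$, and we can approximate the sum in norm, uniformly in $\pi$, by a finite sum with matrix coefficients. The regular representation gives $e^{-H}$ on $\widehat X$, so the lemma follows from \eqref{eq:BC}.
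\end{proof}

\section{A degenerating family of genus two}\label{sec:family}

For $\ell>0$, let $\Pi_\ell$ be the right-angled hyperbolic pentagon with consecutive sides $s_1,a_3,s_2,a_1,a_2$, where $|s_1|=|s_2|=\ell$. By \cite[Theorem 2.3.4]{Bu},
\begin{equation}\label{eq:pent}
\sinh|a_1|=\sinh|a_2|=\coth\ell,\qquad\cosh|a_3|=\coth^2\ell .
\end{equation}
Eight copies of $\Pi_\ell$, glued by reflections in the sides $a_i$, form a sphere with four holes $S_\ell$. We picture it as the unit sphere of $\RR^3$ with holes around $\pm e_1$ and $\pm e_2$. The pentagons are the octants, and $a_i$ lies in the plane $x_i=0$. The three coordinate reflections are isometries, and so is their product, the antipodal map $\iota$.

Let $X_\ell$ be obtained from $S_\ell$ by identifying $p$ with $\iota(p)$ for all $p\in\partial S_\ell$. It is a closed oriented hyperbolic surface of genus two. The boundary of $S_\ell$ becomes two disjoint geodesics $b_1,b_2$ of length $4\ell$, whose union does not separate. They form the fixed set of $\iota$ on $X_\ell$.

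The quotient $Y_\ell=X_\ell/\iota$ is a projective plane with two holes. Let $\Omega_\ell$ be its universal cover, and let $F=\pi_1(Y_\ell)$, a free group of rank two. We let $F$ act on $2\Omega_\ell$, with the orientation-reversing elements exchanging the two copies of $\Omega_\ell$. The action is free, and $2\Omega_\ell/F=X_\ell$.

\begin{proposition}\label{prop:family}
There is a spin structure on $X_\ell$ that lifts to the spin structure of the double $2\Omega_\ell$ and is non-trivial along $b_1$ and $b_2$. For all small $\ell$:
\begin{itemize}
\item[$i)$] $\lD(2\Omega_\ell)\geq c\,\ell$ and $\lambda_0(2\Omega_\ell)\geq\frac14-C\ell$;
\item[$ii)$] $\lambda_1(X_\ell)\geq\frac14$;
\item[$iii)$] $\lD(X_\ell)\geq c$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\alpha\subset X_\ell$ be the union of a side $a_3$ and its image under $\iota$. Let $\beta\subset X_\ell$ be the image of $S_\ell\cap\{x_2=0\}$. These are disjoint simple closed curves. Their images in $Y_\ell$ are two arcs that cut $Y_\ell$ into a disc. So their lifts to $2\Omega_\ell$ are doubled arcs that generate $H_1(2\Omega_\ell;\ZZ/2)$. It therefore suffices to find a spin structure that is non-trivial along $\alpha$, $\beta$, $b_1$ and $b_2$.

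By Johnson \cite{Jo}, spin structures correspond to quadratic forms $Q$ on $H_1(X_\ell;\ZZ/2)$ refining the intersection form. A structure is non-trivial along a simple closed curve exactly when $Q$ vanishes on it. The classes $b_1,b_2,\alpha$ are independent, since $\alpha$ crosses $b_1$ once. Choose $Q$ vanishing on all three. The boundary of $S_\ell\cap\{x_2\geq0\}$ shows that $[\beta]=[b_1]+[b_2]$, so $Q(\beta)=0$ as well.

$i)$ By the collar lemma \cite[Theorem 4.1.1]{Bu}, distinct sides of $\Omega_\ell$ are at distance at least $2w$, where $\sinh w\sinh2\ell=1$. Thus $e^{-w}\leq C\ell$. The axis of symmetry cuts $\Pi_\ell$ into two quadrilaterals, each containing one short side. The distance to a geodesic is a convex function, so the inradius satisfies $R\leq\max(|a_1|,|a_3|/2)$. By \eqref{eq:pent}, $e^R\leq C/\ell$. Now apply Propositions \ref{prop:dirac} and \ref{prop:lap}.

$ii)$ Decompose the eigenspaces under the three commuting coordinate reflections.

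An eigenfunction that is even under $\iota$ is a Neumann eigenfunction of $Y_\ell$. The ordinary, non-orientable double of $Y_\ell$ has Euler characteristic $-2$. Its spectrum is the union of the Neumann and Dirichlet spectra of $Y_\ell$. A closed hyperbolic surface of Euler characteristic $\chi$, orientable or not, has at most $-\chi$ eigenvalues in $[0,\frac14]$, by \cite{BMM}. Here these are $0$ and the first Dirichlet eigenvalue, which is $O(\ell)$ by the test function $\min(d(\cdot,\partial Y_\ell),1)$. So the non-zero Neumann eigenvalues exceed $\frac14$.

An eigenfunction that is odd under $\iota$ vanishes on $s_1$ and $s_2$. It is odd under at least one coordinate reflection, so it also vanishes on some $a_i$. Restrict it to $\Pi_\ell$ and extend it by zero to the region of $\HH$ bounded by the geodesics through the other two sides. These geodesics are orthogonal or ultraparallel. Reflecting evenly, we get a compactly supported function with the same Rayleigh quotient, on $\HH$ or on a hyperbolic cylinder. Both surfaces have $\lambda_0=\frac14$.

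$iii)$ As $\ell\to0$, the surface $X_\ell\setminus(b_1\cup b_2)$ converges to a sphere with four cusps, and the spin structure is non-trivial along each cusp. It therefore extends to the sphere. A holomorphic $L^2$ spinor has no pole at a cusp, since there $\int|u|^2\frac{dx\,dy}{|z|\,|\log|z||}<\infty$. It is thus a section of $\mathcal O(-1)$, and it vanishes. So the limit has no $L^2$ harmonic spinor, and the claim follows from the convergence of the spectrum \cite{Pf,An}.

The part of that convergence which we need is quickly recalled. Consider the portion of the collars where the circles parallel to $b_i$ have length at most $\delta$. The spinor holonomy around these circles is $-1+O(\delta)$. A spinor supported there satisfies
\[ \|D\psi\|^2=\|\nabla\psi\|^2-\tfrac14\|\psi\|^2\geq\bigl(c\delta^{-2}-\tfrac14\bigr)\|\psi\|^2 . \]
Using a cut-off with bounded gradient, we see that unit eigenspinors with bounded eigenvalues keep half of their mass in a fixed compact part. If the eigenvalues tended to zero, a subsequence would converge to a non-zero $L^2$ harmonic spinor on the limit.
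\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $ii)$]
Take $\ell=c_1\eps$, with $c_1$ so small that Proposition \ref{prop:family} applies and gives $\lambda_0(2\Omega_\ell)\geq\frac14-\frac\eps2$. A random homomorphism $F\to S_N$ defines a cover $X\to X_\ell$ of degree $N$, to which we pull back the spin structure.

For both operators, the spectrum on $X$ is the union of the spectrum on $X_\ell$ and of the spectrum twisted by the sum-zero representation. Proposition \ref{prop:family} $ii)$ and $iii)$ control the first part. Lemma \ref{lem:transfer} and Proposition \ref{prop:family} $i)$ control the second. So, with probability tending to one, the eigenvalue $0$ of the Laplacian is simple, $\lambda_1(X)\geq\frac14-\eps$, and $\lD(X)\geq c\eps$. In particular $X$ is connected, of genus $N+1$.
\end{proof}

\section{Towers in every dimension}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
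Let $\Gamma\subset\operatorname{Isom}(\HH^n)$ be the cocompact arithmetic lattice of automorphs over $\ZZ[\sqrt2]$ of the form $x_1^2+\cdots+x_n^2-\sqrt2x_0^2$. It contains the reflection in the hyperplane $x_1=0$. The stabilizer of this hyperplane acts cocompactly on it. This stabilizer is the centralizer of the reflection, so it is separable, as $\Gamma$ is residually finite.

Hence some finite manifold cover of $\Gamma\backslash\HH^n$ contains an embedded image of the hyperplane \cite{Be}. Closed hyperbolic manifolds are virtually stably parallelizable \cite{Su1}, so we may take this cover to be spin. Cut it along the hypersurface, and let $Y_0$ be a component.

The fundamental group of a boundary component is separable and of infinite index in $\pi_1(Y_0)$. After passing to a finite cover, we may therefore assume that $Y_0$ has at least four boundary components. Let $Y$ be the double of $Y_0$ along exactly three of them. It is spin and has non-empty boundary. Its dual graph has two vertices and three edges, so $\pi_1(Y)$ surjects onto the free group $F_2$.

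Choose an infinite decreasing chain of finite-index subgroups of $F_2$ whose Schreier graphs are expanders, for instance congruence subgroups \cite{Lu}. Let $Y_k\to Y$ be the corresponding covers, and set $X_0=2Y$ and $X_k=2Y_k$. All the doublings use reflections that belong to $\Gamma$, so the $X_k$ are arithmetic. They form a tower, and their spin structures are pulled back from $X_0$.

The $Y_k$ have the same inradius, so $\lD(X_k)$ is bounded below by Proposition \ref{prop:soft}. The covers $X_k\to X_0$ are defined by the surjection $\pi_1(2Y)\to\pi_1(Y)\to F_2$. Their Schreier graphs are expanders, so $\lambda_1(X_k)$ is bounded below by the theorem of Brooks \cite{Br}.
\end{proof}

\section{The Dirac gaps of arithmetic surfaces}\label{sec:bass}

In the next two lemmas, $Y$ is a compact connected hyperbolic spin surface with non-empty geodesic boundary, and $\Omega$ is its universal cover.

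\begin{lemma}\label{lem:interpolate}
If $\lD(2Y)<t<\lD(2\Omega)$, then $t$ is a limit of numbers $\lD(2Y_k)$, where the $Y_k$ are connected covers of $Y$ of growing degree, with suitable spin structures.
\end{lemma}

\begin{proof}
Put $\delta=\lD(2\Omega)-t$. Fix disjoint arcs that cut $Y$ into a disc, and let $d_0$ bound the lengths of their doubles. Let $r>\max(2d_0,4/\delta)$. By residual finiteness, $Y$ has a finite cover $Y'$ such that $2\Omega\to2Y'$ is injective on balls of radius $r$.

Apply Lemma \ref{lem:transfer} to $2\Omega\to2Y'$ and $\Lambda^2\CC^N$. This representation is induced by a sign character on the cover associated with unordered pairs. Taking a component, we get a connected finite cover $Y''\to Y'$ with a spin structure for which $\lD(2Y'')>t$. For the spin structure pulled back from $Y$, we have $\lD(2Y'')\leq\lD(2Y)<t$.

The classes dual to the lifted arcs generate $H^1(Y'';\ZZ/2)$. So we can pass from the second spin structure to the first by changing the sign across one arc at a time. At some step the gap moves from a value $\lambda\leq t$ to a value $\lambda'>t$. We show that $\lambda'\leq\lambda+4/r$, which proves the lemma as $r\to\infty$.

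Let $\psi$ be a unit eigenspinor with eigenvalue $\lambda$. Take a point on the doubled arc involved in this step. Let $\chi$ equal $1$ within distance $r/2$ of that point and $0$ beyond distance $r$, with $|\nabla\chi|\leq2/r$. The spinor $\chi\psi$ lifts isometrically to $2\Omega$, so
\[ \delta\|\chi\psi\|\leq\|(D-\lambda)(\chi\psi)\|\leq 2/r . \]
Hence $\|(1-\chi)\psi\|\geq\frac12$. The spinor $(1-\chi)\psi$ vanishes near the doubled arc, so it is also a spinor for the next spin structure. Since $\|(D-\lambda)((1-\chi)\psi)\|\leq2/r$, we get $\lambda'\leq\lambda+4/r$.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $Y$ have area $A$ and boundary length $B$, with $A\geq10B$. Then some finite cyclic cover $Y'$ satisfies $\lD(2Y')\leq Ce^{-A/(10B)}$.
\end{lemma}

\begin{proof}
Solve $-\Delta\Phi=1$ on $Y$ with $\Phi=0$ on $\partial Y$, and let $\phi=\min(d(\cdot,\partial Y),1)$. Then $\int\phi\geq A/2$ and $\int|\nabla\phi|^2\leq B\sinh1$. Moreover,
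\[ \Bigl(\int\phi\Bigr)^2=\Bigl(\int\nabla\Phi\cdot\nabla\phi\Bigr)^2\leq\int\Phi\cdot\int|\nabla\phi|^2 . \]
So the mean value $\overline\Phi$ of $\Phi$ is at least $A/(5B)\geq2$.

The function $\Phi-\log y$ is harmonic on $\Omega$. By \eqref{eq:local}, there is a holomorphic spinor $\psi$ on $\Omega$ with $|\psi|^2=e^\Phi$. Its length is invariant, so it descends to a spinor on $Y$ twisted by a unitary character of $\pi_1(Y)$. The twisted spinor $\psi'=\min(\Phi,1)\psi$ vanishes on $\partial Y$, and
\[ \|D\psi'\|^2\leq e\int_{\Phi<1}|\nabla\Phi|^2=e\int\min(\Phi,1)\leq eA,\qquad\|\psi'\|^2\geq\int e^\Phi-eA\geq A\bigl(e^{\overline\Phi}-e\bigr). \]
Characters of finite order are dense, and the infimum of the Rayleigh quotient is upper semicontinuous in the character. Replace the character by a nearby one of finite order. Pass to the cyclic cover that trivializes it, and extend the test spinor by zero to the double.
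\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bass}]
Let $Z=X_\ell$, for the value of $\ell$ at which $\Pi_\ell$ is regular. The reflection group of the regular right-angled pentagon is commensurable with the $(2,4,5)$ triangle group, which is arithmetic \cite{Ta}. The surface $Z$ is tiled by reflected pentagons, and $b_1$ is a union of their sides.

Choose a one-holed torus containing $b_1$. Collapsing it gives a surjection $\pi_1(Z)\to\ZZ^2$. Let $Y_m$ be the associated $(\ZZ/m)^2$-cover, cut along one lift of $b_1$, with any spin structure. It is connected. The doubles of its finite covers are tiled by reflected pentagons, so they are arithmetic and commensurable with $Z$.

The surface $Y_m$ has area $4\pi m^2$, boundary length $8\ell$, and inradius at most $Cm$. By Proposition \ref{prop:dirac} and Lemmas \ref{lem:interpolate} and \ref{lem:torsion}, every number in the interval $(Ce^{-cm^2},\,ce^{-Cm})$ is a limit of the required kind. For large $m$, consecutive intervals overlap, so their union contains some $(0,c]$. The set of such limits is closed, so it contains $0$ as well.
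\end{proof}

\section{Very small gaps}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Consider the Riemann surface $\mathcal C=\{(z,v)\in\CC^*\times\CC:\ v^2=\Theta(z)\}$, where
\[ \Theta(z)=\prod_{j\geq0}\bigl(1-e^{-2j-1}z^2\bigr)\bigl(1-e^{-2j-1}z^{-2}\bigr). \]
The function $\Theta$ has simple zeros at $\pm e^{j+1/2}$, $j\in\ZZ$. It is positive on $|z|=1$, and it satisfies $\Theta(ez)=-ez^2\Theta(z)$. So $\mathcal C$ has the automorphism $\tau(z,v)=(ez,i\sqrt e\,zv)$. It also has the reflection $(z,v)\mapsto(1/\bar z,\bar v)$, which fixes $\{|z|=1\}$ pointwise.

Both maps are isometries of the hyperbolic metric. Thus the pieces $V_j=\{e^j\leq|z|\leq e^{j+1}\}$ of $\mathcal C$ have geodesic boundary, and neighbouring pieces are mirror images. Folding gives a covering $\mathcal C\to2V_0$ that maps the even pieces onto $V_0$. Fix a spin structure on $V_0$. The base surface of the theorem is $2V_0$.

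The holomorphic form $\omega=dz/(zv)$ has no zeros on $\mathcal C$. It defines a spin structure on $\mathcal C$ for which $\sqrt\omega$ is a harmonic spinor. Since $\tau^*\omega=\omega/(i\sqrt e\,z)$, we have $|\omega|=e^{-j^2/2+O(|j|+1)}$ on $V_j$.

For $k$ even, let $U_k=V_{-k}\cup\dots\cup V_k$. On a connected cover $U_k'\to U_k$ of degree at most two, the spin structure of $\omega$ agrees with the one pulled back from $2V_0$. The map $U_k'\to2V_0$ sends a neighbourhood of $\partial U_k'$ into $V_0$. It extends, commuting with the reflections, to a covering $Z_k=2U_k'\to2V_0$ of degree $2k+1$ or $4k+2$. We give $Z_k$ the pulled-back spin structure.

Cutting off $\sqrt\omega$ in the two outermost pieces gives $\lD(Z_k)\leq e^{-ck^2}$ for large $k$. On the other hand, the operator $\mathcal R$ of Section \ref{sec:double} pulls back to $Z_k$. On $\partial U_k'$ it is Clifford multiplication by the outward normal, so \eqref{eq:green} holds on $Z_k$. A harmonic spinor therefore vanishes on $\partial U_k'$, and hence everywhere. Thus $\lD(Z_k)>0$.
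\end{proof}

\end{document}
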